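\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\id}{id}

\begin{document}

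\title[A Torelli theorem for singularity categories]{A Torelli theorem for singularity categories of simply connected dg Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over a field of characteristic two, a simply connected commutative differential graded Frobenius algebra is determined up to quasi-isomorphism by its dg singularity category, among all simply connected dg Frobenius algebras of the same dimension. The same holds over $\Q$ for algebras with enough even homotopy. The proof shows that the only rigid objects of the singularity category are sums of shifts of the ground field. As a consequence, the singularity category of the rational cochains determines the rational homotopy type for a large class of simply connected closed manifolds. This class contains every simply connected projective manifold of complex dimension at least two that has been blown up at sufficiently many points.
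\end{abstract}

\maketitle

\section{Introduction}

\subsection{String topology and singularity categories}
A basic question in string topology is how much of a closed manifold $M$ is remembered by the algebraic structures attached to its loop spaces. Rivera and Wang \cite{RiWa} gave an upper bound. They showed that the Goresky-Hingston algebra of a simply connected dg Frobenius algebra $A$ depends only on the quasi-isomorphism type of $A$. They did so by placing it inside the singular Hochschild cohomology of $A$, which combines the algebraic Chas-Sullivan and Goresky-Hingston products \cite{RiWa0}.

The categorical counterpart of singular Hochschild cohomology is the \emph{singularity category}
$$\DD_{\sg}(A)=\DD^b(A)/\Perf(A),$$
the quotient of the derived category of dg modules with finite dimensional cohomology by the perfect ones; see \cite{Buc,Kel}. When $A$ is the cochain algebra of $M$, it is the algebraic model for the Rabinowitz Fukaya category of $T^*M$; see \cite{GGV,BJK}. Like singular Hochschild cohomology, it is invariant under quasi-isomorphisms.

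This article is about the converse: does $\DD_{\sg}(A)$ determine $A$? The module $A$ is zero in the quotient. By Koszul duality one can still recover $A$ from the trivial module $\K$, so the problem is to recognize $\K$ among all objects of $\DD_{\sg}(A)$.

\subsection{Main theorem}
Let $\K$ be a field. A \emph{Poincar\'e algebra of dimension $n\geq 2$} is a non-negatively graded dg algebra $A$ with finite dimensional cohomology, such that $\rH^0(A)=\K$, $\rH^1(A)=0$, $\rH^n(A)\cong\K$, and all the products $\rH^i(A)\otimes \rH^{n-i}(A)\to\rH^n(A)$ are non-degenerate. Examples are simply connected dg Frobenius algebras of degree $n$ and cochain algebras of simply connected closed $n$-manifolds.

An object $X\in\DD_{\sg}(A)$ is \emph{rigid} if
$$\Hom_{\sg}(X,X[i])=0\qquad\text{for } 0<i<n-1.$$
It is \emph{trivial} if it is isomorphic to a finite direct sum of shifts of $\K$. The module $\K$ is rigid (Lemma \ref{lem:field}).

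Over $\Q$ we need the following condition, in which $\cat$ is the rational Lusternik-Schnirelmann category.

\begin{definition}\label{def:enough}
A commutative Poincar\'e algebra $A$ of dimension $n$ over $\Q$ has \emph{enough even homotopy} if it has a minimal Sullivan model $(\Lambda V,d)$ with an infinite sequence of linearly independent elements $z_1,z_2,\dotsc\in V$ of even degrees such that, for all $r\geq0$, the element $dz_{r+1}$ lies in the ideal $(z_1,\dotsc,z_r)$ and
\begin{equation}\label{eq:enough}
(\cat A+2)(|z_{r+1}|-2)\ \leq\ n-4+\sum_{i=1}^r(|z_i|-1).
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $A$ be a commutative Poincar\'e algebra of dimension $n$. Suppose that either $\K$ has characteristic two, or $\K=\Q$ and $A$ has enough even homotopy.
\begin{enumerate}
\item Every rigid object of $\DD_{\sg}(A)$ is trivial.
\item Let $C$ be a Poincar\'e algebra of dimension $n$, not necessarily commutative. If the dg singularity categories of $A$ and $C$ are quasi-equivalent, then $A$ and $C$ are connected by a zig-zag of quasi-isomorphisms of dg algebras.
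\end{enumerate}
\end{theorem}

The equivalence in (2) is not assumed to preserve any object, pairing, or action of cohomology.

In characteristic two the theorem covers all commutative Poincar\'e algebras. In characteristic zero we do not reach this generality. Our method kills cohomology classes by adjoining variables of square zero, and away from characteristic two this can only be done for classes of even degree. In particular, the rational statement is not proved here for elliptic algebras.

\subsection{Outline of the proof}
Part (2) follows from part (1) by Koszul duality. The proof of part (1) has three steps.

{\it Step 1:} An object $X$ has a complete resolution, and hence Betti numbers $\beta_X(j)$ for $j\in\mathbb Z$. If $X$ is rigid and $\beta_X$ vanishes on at least $(n-3)/2$ consecutive integers, then $X$ is trivial (Lemma \ref{lem:gap}). There is no a priori reason for such a gap to exist, and we create one by enlarging $A$.

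{\it Step 2:} Let $z$ be an indecomposable cocycle of degree $e+1$. The Koszul extension $B=A\oplus yA$, with $dy=z$, is a Poincar\'e algebra of the larger dimension $n+e$. Under a numerical condition, we show that $X$ is the restriction of a \emph{rigid} object $Y\in\DD_{\sg}(B)$, and that
$$\beta_X(j)=\beta_Y(j)+\beta_Y(j-e)$$
(Theorem \ref{thm:lift}). This is the main step. There are infinitely many obstructions to the existence of $Y$, and in general rigidity removes only the first few. We remove the rest by Newton's method, which loses precision in proportion to the nilpotency of $A$. The vanishing range in the definition of rigidity is just long enough to pay for this loss.

{\it Step 3:} We iterate. Along the resulting tower of algebras, the sum of the Betti numbers over a growing interval is a non-increasing sequence of natural numbers. Once it is constant, the Betti numbers vanish on all of that interval except a bounded part at each end (Proposition \ref{prop:descent}). Step 1 then applies.

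\subsection{Application to string topology}
Write $b_i$ for the rational Betti numbers of $M$.

\begin{corollary}\label{cor}
Let $M$ and $N$ be simply connected closed manifolds of dimension $n$.
\begin{enumerate}
\item Suppose that $M$ has $b_2>n^2$ and satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $M$ is formal and $b_4\leq b_2^2/4$.
\item There is a map $M\to S^2\vee S^2$ which is surjective on $\rH_2(-;\Q)$.
\end{enumerate}
Then $C^*(M;\Q)$ and $C^*(N;\Q)$ have quasi-equivalent dg singularity categories if and only if $M$ and $N$ have the same rational homotopy type. In that case their Poincar\'e duality models have isomorphic Goresky-Hingston algebras.
\item Suppose that $C^*(M;\mathbb F_2)$ is quasi-isomorphic, as an associative dg algebra, to a non-negatively graded commutative one. Then $C^*(M;\mathbb F_2)$ and $C^*(N;\mathbb F_2)$ have quasi-equivalent dg singularity categories if and only if they are quasi-isomorphic.
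\end{enumerate}
\end{corollary}

The extra hypotheses concern $M$ only. Projective manifolds are formal \cite{DGMS}, so (a) applies to any simply connected projective manifold of complex dimension at least two after blowing up enough points. Case (b) applies to any simply connected closed manifold of dimension $n\geq4$ after taking the connected sum with $n^2+1$ copies of $S^2\times S^{n-2}$. Part (2) applies to manifolds whose mod $2$ cochain algebra is formal, and to simply connected moment-angle manifolds \cite{Fra}.

\subsection{Related results in the literature}
Hua and Keller \cite{HuKe} recover an isolated hypersurface singularity from its dimension and its dg singularity category by computing Hochschild cohomology. Our argument classifies objects instead.

Koszul duality identifies $\DD_{\sg}(A)$ with a generalized cluster category in the sense of Amiot \cite{Ami} and Guo \cite{Guo}, in which $\K$ is an $(n-1)$-cluster tilting object. Hanihara \cite[Appendix D]{Han} and Hanihara and Iyama \cite{HaIy} study when the cluster tilting objects of such a category come from silting objects. Cluster tilting objects are rigid, so Theorem \ref{main} shows that, for the algebras it covers, the only basic ones are the shifts of $\K$.

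Several of our tools have older sources. Complete resolutions are used as in \cite{Buc}, and the representatives of bounded amplitude in Section \ref{section2} are a form of the fundamental domain of \cite{Ami,Guo}. The bottom-to-top endomorphism in Lemma \ref{lem:gap} is the device used by Fukaya, Seidel and Smith for exact Lagrangians \cite{FSS}. Systems of higher homotopies are due to Shamash \cite{Sha} and Eisenbud \cite{Eis}. Lifting modules under Ext vanishing hypotheses goes back to \cite{ADS}; see \cite{NaSa} for Koszul complexes. Step 3 was suggested by Frobenius descent for stratified bundles \cite{Gie}.

\subsection{Conventions}
Gradings are cohomological, $V[i]^j=V^{i+j}$, and $V^\vee$ is the graded dual. Commutativity and commutators are meant in the graded sense. In characteristic two we do not require odd elements to have square zero. Modules are dg modules, and $A^+$ is the part of $A$ of positive degree. The dg singularity category is the dg quotient that enhances $\DD_{\sg}(A)$. A quasi-isomorphism of Poincar\'e algebras induces an equivalence of singularity categories preserving $\K$, and we use this to change models without comment.

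\section{The singularity category of a Poincar\'e algebra}\label{section2}

In this section we describe objects of the singularity category by complete resolutions, and then prove two lemmas about trivial objects.

\subsection{Models and complete resolutions}

\begin{definition}
A Poincar\'e algebra $A$ of dimension $n$ is \emph{reduced} if it is finite dimensional and satisfies $A^0=\K$, $A^1=0$, $A^{>n}=0$ and $A^n=\K\omega$ for some element $\omega$.
\end{definition}

\begin{lemma}\label{lem:models}
Every Poincar\'e algebra $A$ can be made reduced by passing to quasi-isomorphic subalgebras and quotients. If $A$ is commutative and $q$ is the least positive degree with $\rH^q(A)\neq0$, we may also arrange that $A^i=0$ for $0<i<q$ and for $n-q<i<n$.
\end{lemma}

For the rest of this section $A$ is reduced of dimension $n$.

\begin{definition}
A \emph{minimal complex} is a dg module of the form $T=A\otimes H$, where $H$ is a graded vector space of finite dimension in each degree and $d_T(H)\subset A^+\otimes H$.
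\end{definition}

Since $A^1=0$, we have $d_T(H^i)\subset A\otimes H^{<i}$. Thus $T_{<j}=A\otimes H^{<j}$ is a dg submodule, and $T_{\geq j}=T/T_{<j}$ is semifree. The projections $T_{\geq j-1}\to T_{\geq j}$ have perfect kernels.

If $T$ is acyclic, then $T_{\geq j}\cong T_{<j}[1]$ in the derived category. Comparing degrees gives
\begin{equation}\label{eq:window}
\rH^i(T_{\geq j})=0\qquad\text{unless } j\leq i\leq j+n-2.
\end{equation}
So the modules $T_{\geq j}$ all represent one object $X\in\DD_{\sg}(A)$. We call $T$ a \emph{complete resolution} of $X$.

For a dg module $N$, let $\operatorname{tr}_mN$ be the quotient of $N$ by $N^{>m}$ and by a complement of the cocycles in $N^m$. This is a dg module. It has the cohomology of $N$ in degrees at most $m$, and vanishes above degree $m$.

\begin{proposition}\label{prop:complete}
Every $X\in\DD_{\sg}(A)$ has a complete resolution. If $T=A\otimes H$ is one, then for every finite dimensional module $N$ there are natural isomorphisms
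$$\rH^i\Hom_A(T,N)\cong\Hom_{\sg}(X,N[i]),\qquad \rH^i\End_A(T)\cong\Hom_{\sg}(X,X[i]).$$
\end{proposition}

The proofs of Lemma \ref{lem:models} and Proposition \ref{prop:complete} are routine and are given in the appendix. It follows that morphism spaces in $\DD_{\sg}(A)$ are finite dimensional. We define the \emph{Betti numbers} of $X$ by
$$\beta_X(j)=\dim\Hom_{\sg}(X,\K[-j])=\dim H^j.$$

\begin{lemma}\label{lem:field}
The map $\Ext^i_A(\K,\K)\to\Hom_{\sg}(\K,\K[i])$ is bijective for $i\leq n-2$. In particular, $\K$ is rigid and $\Hom_{\sg}(\K,\K)=\K$.
\end{lemma}

\begin{proof}
By Poincar\'e duality $A\simeq A^\vee[-n]$ as a left module and as a right module, so $\RHom_A(\K,A)\simeq\K[-n]$ on both sides. Let $P$ and $Q$ be minimal semifree resolutions of the left module $\K$ and of the right module $\K[-n]$. Then $Q^*=\Hom_A(Q,A)$ is quasi-isomorphic to $\K$ and has generators in degrees at most $-n$. So the fiber $T$ of a quasi-isomorphism $P\to Q^*$ is a complete resolution of $\K$, with $T_{\geq0}=P$ and no generators in degrees $2-n,\dotsc,-1$.

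Now apply $\Hom_A(-,\K)$. The last assertion holds because $\Ext^i_A(\K,\K)$ is $\K$ for $i=0$ and is zero for $i>0$.
\end{proof}

\subsection{Two lemmas on trivial objects}

\begin{lemma}\label{lem:gap}
Let $X$ be rigid. If $\beta_X$ vanishes on $g$ consecutive integers and $2g\geq n-3$, then $X$ is trivial.
\end{lemma}

\begin{proof}
Let $T=A\otimes H$ be a complete resolution, with $H^i=0$ for $j-g\leq i<j$. Put $P=T_{\geq j}=T_{\geq j-g}$. We may assume $P\neq0$. Let $[a,a+\ell]$ be the smallest interval containing the degrees of $\rH^*(P)$. By \eqref{eq:window} we have $a\geq j$ and $\ell\leq n-2-g\leq g+1$. By minimality $P^{<a}=0$, so $N=\operatorname{tr}_{a+\ell}P$ is concentrated in $[a,a+\ell]$ and represents $X$.

If $\ell=0$, then $N$ is trivial. Otherwise, projection to the bottom degree followed by inclusion of the top degree gives a map
$$f\colon N\to\K[-a]\to N[\ell]$$
which is non-zero on cohomology. Consider the exact sequence
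$$0\to\Hom_A(P,N)\to\Hom_A(T,N)\to\Hom_A(T_{<j-g},N)\to0.$$
The last complex lies in degrees at least $g+1\geq\ell$, so the first map is injective on $\rH^\ell$. Hence $f$ is non-zero in $\Hom_{\sg}(X,X[\ell])$. Since $0<\ell\leq n-2$, this contradicts rigidity.
\end{proof}

The second lemma will let Newton's method change a differential by a multiple of $\omega$.

\begin{lemma}\label{lem:socle}
Suppose that $X$ has no non-zero trivial summand, and let $T=A\otimes H$ be a complete resolution of $X$. Let $T'$ be the same graded module with a differential of the form $d_T+\omega\otimes u$, where $u\in\End(H)$. Then $T'$ is also a complete resolution of $X$.
\end{lemma}

\begin{proof}
Both modules are extensions of $\overline T=T/\omega T$ by $\omega\otimes H$. We claim that every cocycle of $\overline T$ has image zero in $H=T/A^+T$.

Suppose instead that $v\in T^i$ satisfies $d_Tv\in\omega\otimes H$ and has image $\bar v\neq0$ in $H^i$. The cocycle $d_Tv$ is killed by $A^+$, so it defines a morphism
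$$\K[-i]\to T_{<i}[1]\cong T_{\geq i}$$
which sends $1$ to $\pm[\bar v]$ on cohomology. A suitable linear form on $H^i$ gives a retraction $T_{\geq i}\to\K[-i]$. Thus $\K[-i]$ is a summand of $X$, a contradiction.

By the claim, $T$ and $T'$ have the same connecting map $\rH^*(\overline T)\to(\omega\otimes H)[1]$. Hence $T'$ is acyclic.

Finally, $T_{\geq j}$ and $T'_{\geq j}$ have a common quotient $\overline P=T_{\geq j}/\omega T_{\geq j}$, with kernels in degrees at least $j+n$. By \eqref{eq:window}, both map quasi-isomorphically to $\operatorname{tr}_{j+n-2}\overline P$.
\end{proof}

\section{Lifting rigid objects along Koszul extensions}\label{section3}

\subsection{Koszul extensions}
Let $A$ be a reduced commutative Poincar\'e algebra of dimension $n$. Fix a cocycle $z\in A^+$ of degree $q$ which is \emph{indecomposable}, meaning that $z\notin(A^+)^2+dA$. Assume that $q$ is even or that $\K$ has characteristic two. Put $e=q-1$, and choose a linear form $\xi$ on $A$, supported in degree $q$, with
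$$\xi(z)=1,\qquad\xi\big((A^+)^2+dA\big)=0.$$

The \emph{Koszul extension} is the commutative dg algebra
$$B=A\oplus yA,\qquad |y|=e,\quad y^2=0,\quad dy=z.$$
The coefficient of $y$ generates $\Hom_A(B,A)$ freely over $B$, so $\Hom_A(B,A)\cong B[e]$. Therefore $B^\vee\simeq B[n+e]$. Since $z$ is not exact, $\rH^1(B)=0$. So $B$ is a Poincar\'e algebra of dimension $n+e$.

The restriction functor $\Res$ from $B$-modules to $A$-modules has left adjoint $L=B\otimes_A-$ and right adjoint $L[e]$. These functors preserve $\DD^b$ and $\Perf$, so they induce adjoint functors on singularity categories.

\begin{lemma}\label{lem:split}
The augmentation $L\K\to\K$ splits in the derived category of $B$. Hence $L\K\cong\K\oplus\K[-e]$, and for every $Y\in\DD_{\sg}(B)$ we have
\begin{equation}\label{eq:betti}
\beta_{\Res Y}(j)=\beta_Y(j)+\beta_Y(j-e).
\end{equation}
\end{lemma}

\begin{proof}
The quotient of $B$ by the dg ideal $(A^+\cap\ker\xi)\oplus yA^+$ has basis $1,y,z$, so its augmentation to $\K$ is a quasi-isomorphism. This augmentation factors through $L\K=B/A^+B$, which gives the splitting. Formula \eqref{eq:betti} follows from the adjunction $\Hom_{\sg}(\Res Y,\K[-j])\cong\Hom_{\sg}(Y,L\K[e-j])$.
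\end{proof}

\begin{definition}
A \emph{filtration of length $c$} on a reduced Poincar\'e algebra $A$ is a chain of dg ideals
$$A=F^0\supset A^+=F^1\supset\dotsb\supset F^c=\K\omega$$
such that $F^aF^b\subset F^{a+b}$, where $F^a=0$ for $a>c$.
\end{definition}

\begin{theorem}\label{thm:lift}
Suppose that there is a quasi-isomorphism from $A$ to a reduced commutative Poincar\'e algebra $A'$ with a filtration of length $c\geq2$, where
\begin{equation}\label{eq:numerical}
c(q-2)\leq n-4.
\end{equation}
Let $X\in\DD_{\sg}(A)$ be rigid, with no non-zero trivial summand. Then $X\cong\Res Y$ for some rigid object $Y\in\DD_{\sg}(B)$.
\end{theorem}

Note that \eqref{eq:numerical} implies $q\leq n/2$. The rest of this section is the proof of Theorem \ref{thm:lift}.

\subsection{Higher homotopies}
Let $T=A\otimes H$ be a complete resolution of $X$. Put
$$\calE=\End_A(T)=A\otimes\End(H),\qquad d_T=d_A\otimes\id+\tau,$$
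so that $\tau\in A^+\otimes\End(H)$. For $u\in\calE$, let $\bar u\in\End(H)$ be its reduction modulo $A^+$.

Since $X$ is rigid, there is $\sigma_1\in\calE$ with $[d_T,\sigma_1]=z$. Apply $\xi\otimes\id$ to this equation. The form $\xi$ kills products and coboundaries, so the element $x=(\xi\otimes\id)(\tau)\in\End(H)$ satisfies
\begin{equation}\label{eq:clifford}
[x,\bar\sigma_1]=1.
\end{equation}

The complex $A'\otimes_AT$ is again acyclic: in any finite range of degrees it agrees with $A'\otimes_AT_{\geq j}\simeq T_{\geq j}$ for $j\ll0$. It is a complete resolution of $X$ over $A'$, and $\sigma_1$ and $x$ act on it. From now on we replace $A$ by $A'$, and $z$, $B$ and $T$ accordingly. Thus $A$ itself carries the filtration. Indecomposability will be used only through \eqref{eq:clifford} and Lemma \ref{lem:split}, both of which survive this replacement.

Let $t$ be a central variable of degree $2-q$. Power series and Laurent series in $t$ are taken in the graded sense: each homogeneous component is completed separately.

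\begin{proposition}\label{prop:newton}
There is a complete resolution $T'=A\otimes H$ of $X$ and an element $\sigma\in t\calE[[t]]$ of degree one such that
$$(d_{T'}+\sigma)^2=zt,\qquad\bar\sigma\equiv\bar\sigma_1t\pmod{t^2}.$$
\end{proposition}

\begin{proof}
For an operator $D\in d_T+\calE[[t]]$ of degree one, put
$$R=D^2-zt\in\calE[[t]],\qquad\partial=[D,-].$$
Since $z$ is a central cocycle, we have
\begin{equation}\label{eq:bianchi}
\partial R=0,\qquad\partial^2=[R,-].
\end{equation}

We first use rigidity. Suppose that $D=d_T+\sigma_1t+\dotsb+\sigma_{j-1}t^{j-1}$ satisfies $R\equiv o\,t^j\pmod{t^{j+1}}$ for some $o\in\calE$. By \eqref{eq:bianchi}, $o$ is a cocycle, of degree $j(q-2)+2$. If $j\leq c$, this degree lies in $[2,n-2]$ by \eqref{eq:numerical}. So $o=-[d_T,\sigma_j]$ for some $\sigma_j$, and we add $\sigma_jt^j$ to $D$. In this way we reach $R\in t^{c+1}\calE[[t]]$.

To continue, define a complete multiplicative filtration on $\calE((t))$ by
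$$W^m=\Big\{\sum_ju_jt^j\ :\ u_j\in F^{m-j}\otimes\End(H)\Big\},$$
where $F^a=A$ for $a\leq0$. Observe that $W^m\subset t^{m-c}\calE[[t]]$. In particular, an element of $W^c$ is a power series whose coefficient of $t^0$ lies in $\omega\otimes\End(H)$.

Suppose that
\begin{equation}\label{eq:inductive}
D\in d_T+\sigma_1t+\big(W^2\cap\calE[[t]]\big),\qquad R\in W^m,\qquad m\geq c+1.
\end{equation}
We have just achieved this with $m=c+1$. Put $\varphi=\partial x$. By \eqref{eq:clifford},
$$\varphi\in t+[\tau,x]+W^2.$$
The element $t^{-1}[\tau,x]$ lies in $W^0$, and it is nilpotent because $[\tau,x]\in F^1\otimes\End(H)$. Hence $t^{-1}\varphi$ is a unit of $W^0$, and $\varphi^{-1}\in W^{-1}$.

Put $h=x\varphi^{-1}\in W^{-1}$. By \eqref{eq:bianchi} we have $\partial\varphi=[R,x]\in W^m$, so
$$\partial h=1\pm x\varphi^{-1}(\partial\varphi)\varphi^{-1}\in1+W^{m-2}.$$
The element $u=-hR\in W^{m-1}$ has degree one and satisfies $\partial u=-(\partial h)R$. Therefore
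$$(D+u)^2-zt=R+\partial u+u^2\in W^{2m-2}.$$
Since $m-1\geq c\geq2$, we have $u\in W^c\subset W^2\cap\calE[[t]]$ and $2m-2>m$. So $D+u$ satisfies \eqref{eq:inductive} with a larger value of $m$.

Iterating, we obtain in the limit a solution of $D^2=zt$ which differs from the initial operator by an element of $W^c$. Its coefficient of $t^0$ is a differential in $d_T+\omega\otimes\End(H)$. By Lemma \ref{lem:socle}, this differential defines a complete resolution $T'$ of $X$. The coefficient of $t$ differs from $\sigma_1$ by an element of $F^{c-1}\otimes\End(H)$, which vanishes modulo $A^+$.
\end{proof}

\subsection{Construction of the lift}

\begin{proposition}\label{prop:exists}
There is an object $Y\in\DD_{\sg}(B)$ with $\Res Y\cong X$.
\end{proposition}

\begin{proof}
Extend $D=d_{T'}+\sigma$ to $P=B\otimes H[[t]]$ by the Leibniz rule. Since $D^2=zt$ and $[D,y]=z$, the operator $D-yt$ makes $P$ a dg $B$-module. We reduce $P$ in two ways.

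First regard $P$ as an $A$-module, and put $P_0=A\otimes H[[t]]$. The dg submodule
$$P_0\oplus ytP_0=P_0\oplus(D-yt)P_0$$
is contractible and is a graded direct summand. The quotient is $T'[-e]$. So $P$ is homotopy equivalent to $T'[-e]$ over $A$.

Next reduce $P$ modulo $B^+$. We obtain $H[[t]]$ with the differential $\bar\sigma=ts$, where $s^2=0$ and $s\equiv\bar\sigma_1\pmod t$. By \eqref{eq:clifford}, the null-homotopic endomorphism $[s,x]$ of $(H[[t]],s)$ is invertible. So this complex is contractible over $\K[[t]]$. That is, $H[[t]]=Z\oplus Z'$, where $s$ kills $Z$ and maps $Z'$ isomorphically onto $Z$. The cohomology of $ts$ is therefore $G=Z/tZ$, and
\begin{equation}\label{eq:half}
H\cong G\oplus G[e]
\end{equation}
as graded vector spaces.

The differential of $P$ differs from $d_B\otimes\id+\id\otimes\bar\sigma$ by a $B$-linear map with coefficients in the nilpotent ideal $B^+$. By the homological perturbation lemma, $P$ is homotopy equivalent over $B$ to a dg module $U=B\otimes G$ with $d_U(G)\subset B^+\otimes G$.

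Now $U$ is homotopy equivalent to $T'[-e]$ over $A$. Thus the complex $\K\otimes_AU=G\oplus yG$ has cohomology $H[-e]$. By \eqref{eq:half} it has the same finite dimension as its cohomology in each degree, so its differential is zero. Hence $U$ is a minimal complex over $A$. A homotopy equivalence between minimal complexes is an isomorphism modulo $A^+$, and so is an isomorphism. We conclude that $U\cong T'[-e]$ over $A$.

The quotient $Y_0=U/(B\otimes G^{<0})$ is a dg $B$-module. Over $A$, it is the quotient of $U_{\geq0}$ by a finitely generated minimal complex, which is perfect. So $Y_0\in\DD^b(B)$ and $\Res Y_0\cong X[-e]$ in $\DD_{\sg}(A)$. Take $Y=Y_0[e]$.
\end{proof}

\subsection{Rigidity of the lift}
For any dg $B$-module $Y$, the kernel of the multiplication $B\otimes_AY\to Y$ consists of the elements $y\otimes v-1\otimes yv$, and is isomorphic to $Y[-e]$. This gives a natural triangle
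\begin{equation}\label{eq:triangle}
Y[-e]\longrightarrow L\Res Y\longrightarrow Y\xrightarrow{\ \theta\ }Y[2-q].
\end{equation}
By Lemma \ref{lem:split}, $\theta$ vanishes on every direct sum of shifts of $\K$.

\begin{lemma}\label{lem:nilpotent}
We have $\theta^c=0$ on every object of $\DD_{\sg}(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:window}, applied to a reduced model of $B$, we may represent the object by a module $Y$ with cohomology in degrees $[0,n+e-2]$. We work in the unbounded derived category of $B$.

We claim that the map $\omega B\otimes^{\mathbb L}_BY\to Y$ is zero. By Lemma \ref{lem:split},
$$\omega B\cong L\K[-n]\cong\K[-n]\oplus\K[-n-e].$$
The component $\K[-n]\to B$ of the inclusion is zero, since $\RHom_B(\K,B)\simeq\K[-n-e]$. The other summand contributes $\K[-n-e]\otimes^{\mathbb L}_BY$, which is a direct sum of modules $\K[-i]$ with $i\geq n+e$. These have no non-zero maps to $Y$, because $\RHom_B(\K,Y)$ has cohomology in degrees at most $n+e-2$. This proves the claim.

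It follows that $Y$ is a summand of $(B/\omega B)\otimes^{\mathbb L}_BY$. The module $B/\omega B$ has a filtration with the $c$ subquotients $L(F^a/F^{a+1})$, $0\leq a<c$. Each of them is a sum of shifts of $L\K$, and hence of $\K$. The same is true after tensoring with $Y$. So $Y$ is a summand of an iterated extension of $c$ objects on which $\theta$ vanishes. By naturality, $\theta^c$ vanishes on such an extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $Y$ be as in Proposition \ref{prop:exists}, and put $E^i=\Hom_{\sg}(Y,Y[i])$. We must show that $E^i=0$ for $1\leq i\leq n+q-3$. By \eqref{eq:triangle} and adjunction there is an exact sequence
$$\Hom_{\sg}(X,X[i-1])\to E^{i+q-2}\xrightarrow{\ \theta\ }E^i\to\Hom_{\sg}(X,X[i]).$$
So the middle map is surjective for $1\leq i\leq n-2$ and injective for $2\leq i\leq n-1$.

If $q=2$, then $\theta$ is a nilpotent endomorphism of $E^i$ which is surjective or injective for each $i\in[1,n-1]$. Hence these groups vanish.

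Suppose $q>2$, and let $1\leq i\leq q-1$. By \eqref{eq:numerical} we have $i+(c-1)(q-2)\leq n-3$. Therefore $\theta^c\colon E^{i+c(q-2)}\to E^i$ is surjective, and $E^i=0$ by Lemma \ref{lem:nilpotent}. For $q\leq i\leq n+q-3$, the group $E^i$ injects into $E^{i-q+2}$, and so it vanishes by induction.
\end{proof}

\section{Proof of the main theorem}\label{section4}

\subsection{Betti numbers along a tower}

\begin{proposition}\label{prop:descent}
For each $r\geq0$, let $X_r$ be a rigid object over a Poincar\'e algebra of dimension $n_r$, with Betti numbers $\beta_r$. Suppose that there are integers $e_r$ with
$$1\leq e_r\leq\frac{n_r}{2}-1,\qquad n_{r+1}=n_r+e_r,\qquad\beta_r(j)=\beta_{r+1}(j)+\beta_{r+1}(j-e_r).$$
Then $X_r$ is trivial for all large $r$.
\end{proposition}

\begin{proof}
Put $a_r=3-n_r$, so that $I_r=[a_r,0]$ consists of $n_r-2$ integers. Then
$$I_r\cup(I_r-e_r)=I_{r+1},\qquad I_r\cap(I_r-e_r)=[a_r,-e_r].$$
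The natural numbers $m_r=\sum_{j\in I_r}\beta_r(j)$ therefore satisfy
$$m_r=m_{r+1}+\sum_{j=a_r}^{-e_r}\beta_{r+1}(j).$$
So they are eventually constant, and there is $\rho$ such that
\begin{equation}\label{eq:overlap}
\beta_{r+1}=0\ \text{ on }[a_r,-e_r]\qquad\text{for all }r\geq\rho.
\end{equation}

Put $e=e_\rho$. We claim that $\beta_r=0$ on $[a_r+e,-e]$ for all $r>\rho$. For $r=\rho+1$ this is \eqref{eq:overlap}. Suppose it holds for $r$. Then $\beta_{r+1}$ vanishes on both
$$[a_r+e,-e]\qquad\text{and}\qquad[a_{r+1}+e,-e-e_r].$$
An integer $j\in[a_{r+1}+e,-e]$ outside these two intervals satisfies $-e-e_r<j<a_r+e$. Since $e+e_r\leq n_r-2=1-a_r$, it lies in $[a_r,-e_r]$. So $\beta_{r+1}(j)=0$ by \eqref{eq:overlap}, and the claim follows.

Thus $\beta_r$ vanishes on $n_r-2-2e$ consecutive integers. As $e$ is fixed and $n_r\to\infty$, Lemma \ref{lem:gap} applies for large $r$.
\end{proof}

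\subsection{Construction of the tower}
In the rational case we use two known facts about simply connected minimal Sullivan algebras of finite type.
\begin{enumerate}[(i)]
\item If $\Lambda V\to\Lambda V'$ is surjective, then $\cat\Lambda V'\leq\cat\Lambda V$. This is the mapping theorem of F\'elix and Halperin \cite[\S29]{FHT}.
\item If $\cat\Lambda V\leq m$, then $\Lambda V$ is quasi-isomorphic to an augmented commutative dg algebra whose augmentation ideal $I$ satisfies $I^{m+2}=0$. Indeed, the strong category is at most $m+1$ \cite{Tak}, and rationally it equals the least nilpotency of a commutative model \cite{Cor}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Morphism spaces are finite dimensional, so every object is the sum of a trivial object and an object with no non-zero trivial summand. It therefore suffices to show that a rigid object $X$ with no non-zero trivial summand is zero.

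Starting from $(A_0,X_0)=(A,X)$, we construct commutative Poincar\'e algebras $A_r$ of dimension $n_r$ and rigid objects $X_r\in\DD_{\sg}(A_r)$. Up to quasi-isomorphism, $A_{r+1}$ is a Koszul extension of a reduced model of $A_r$, and $\Res X_{r+1}\cong X_r$. Since $\Res\K=\K$, no $X_r$ has a non-zero trivial summand. So at each stage we only have to check the hypotheses of Theorem \ref{thm:lift} on the algebra.

\emph{Characteristic two.} Let $q$ be the least positive degree with $\rH^q(A_r)\neq0$, and replace $A_r$ by the model of Lemma \ref{lem:models}.

If $q=n_r$, then $A_r=\K\oplus\K\omega$. By \eqref{eq:window}, $X_r$ is represented by a module concentrated in degrees $[0,n_r-2]$. The element $\omega$ acts by zero on such a module, so $X_r$ is trivial. Then $X_r=0$ and $X=0$, and we are done.

Otherwise $q\leq n_r/2$ by Poincar\'e duality. Put $c=\lfloor n_r/q\rfloor\geq2$. Since $cq>n_r-q$, the ideals $F^a=A_r^{\geq aq}$ form a filtration of length $c$. Moreover,
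$$c(q-2)\leq n_r-2c\leq n_r-4.$$
Any non-zero cocycle of degree $q$ is indecomposable, so Theorem \ref{thm:lift} applies.

\emph{The rational case.} With the notation of Definition \ref{def:enough}, put $A_r=\Lambda V/(z_1,\dotsc,z_r)$. This is a minimal Sullivan algebra in which $z_{r+1}$ is a cocycle and a polynomial generator. Hence the Koszul extension of $A_r$ along $z_{r+1}$ is quasi-isomorphic to $A_{r+1}$. Inductively, $A_r$ is a Poincar\'e algebra of dimension
$$n_r=n+\sum_{i\leq r}(|z_i|-1).$$

Put $c=\cat A+2$. By (i), (ii) and Lemma \ref{lem:models}, there is a quasi-isomorphism $A_r\to A'$, where $A'$ is reduced and commutative and $({A'}^+)^c=0$. The ideals $F^a=({A'}^+)^a+\K\omega$, for $1\leq a\leq c$, form a filtration of length $c$.

Divide $A_r$ by the part of the kernel of this map that lies in degrees at least $n_r$. The result is a reduced model of $A_r$ which maps to $A'$. Condition \eqref{eq:enough} is exactly \eqref{eq:numerical} for $z_{r+1}$. It implies $|z_{r+1}|<n_r$, so $z_{r+1}$ is still indecomposable in this model. Thus Theorem \ref{thm:lift} applies.

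In both cases, \eqref{eq:betti} and the inequality $q\leq n_r/2$ give the hypotheses of Proposition \ref{prop:descent}. So some $X_r$ is trivial. Then $X_r=0$, and therefore $X=0$.
\end{proof}

\subsection{Recovering the algebra}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We may assume that $A$ and $C$ are reduced. Let $X\in\DD_{\sg}(A)$ correspond to the $C$-module $\K$. By Lemma \ref{lem:field}, $X$ is rigid and its endomorphism ring is $\K$. By part (1), $X\cong\K[j]$ for some $j$. Hence the dg endomorphism algebras of $\K$ in the two singularity categories are quasi-isomorphic.

Take their canonical truncations to non-positive degrees. By Lemma \ref{lem:field}, we obtain a zig-zag of quasi-isomorphisms of non-positively graded dg algebras
$$\RHom_A(\K,\K)\simeq\RHom_C(\K,\K).$$
Every algebra in this zig-zag has $\rH^0=\K$, so the zig-zag respects augmentations.

The algebra $\RHom_A(\K,\K)$ is the cobar construction on the coalgebra $A^\vee$, and likewise for $C$. The bar construction preserves quasi-isomorphisms, and the bar construction of this cobar construction is quasi-isomorphic to $A^\vee$ as a coalgebra. Dualizing gives $A\simeq C$.
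\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (2) is immediate from Theorem \ref{main}. For part (1), we show that a minimal model $\Lambda V$ of $M$ has enough even homotopy. Note that $n\geq4$.

We first find a subspace $W\subset V$ such that $dW\subset\Lambda^2W$ and $W^i\neq0$ for all $i\geq2$.

In case (b), the map to $S^2\vee S^2$ has a rational section. So the minimal model $\Lambda W$ of the wedge embeds in $\Lambda V$, and we may choose generators so that $W\subset V$. Its differential is quadratic and is dual to the free Lie algebra on two generators of degree one. That Lie algebra is non-zero in every positive degree.

In case (a), take the bigraded model of $\rH^*(M)$, with $V_p$ the generators of resolution degree $p$. By induction, $V_p$ lies in degrees at least $p+2$, and $W=\bigoplus_pV_p^{p+2}$ satisfies $dW\subset\Lambda^2W$. The enveloping algebra of the Lie algebra dual to $W$ is the diagonal part of $\Ext_{\rH^*(M)}(\Q,\Q)$. This algebra has $b_2$ generators of degree one and at most $b_4$ defining relations, all quadratic \cite{Lof,PoPo}. Since $b_4\leq b_2^2/4$ and $b_2>2$, it grows exponentially by the Golod-Shafarevich inequality \cite{PoPo}. So the Lie algebra is infinite dimensional. Being generated in degree one, it is non-zero in every positive degree.

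Now let $z_1,z_2,\dotsc$ list a basis of $V^2$, followed by bases of $W^4,W^6,\dotsc$. A quadratic monomial of odd degree has an even factor, so $dz_{r+1}\in(z_1,\dotsc,z_r)$.

Put $c=\cat M+2$. Then $c\leq n/2+2\leq n$. Inequality \eqref{eq:enough} is clear if $|z_{r+1}|=2$. If $|z_{r+1}|=2i+2$ with $i\geq1$, its right hand side is at least
$$n-4+b_2+\sum_{j=2}^i(2j-1)=n-5+b_2+i^2\geq n^2+i^2\geq2ic,$$
as required.

By Theorem \ref{main}, a quasi-equivalence of singularity categories implies that the algebras of polynomial forms on $M$ and $N$ are quasi-isomorphic as associative dg algebras. In characteristic zero, two commutative dg algebras with this property are also quasi-isomorphic as commutative dg algebras \cite{CPRW}. So $M$ and $N$ have the same rational homotopy type. The converse is clear. The last assertion is \cite[Theorem 1.1]{RiWa}, applied to the Poincar\'e duality models of \cite{LaSt}.
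\end{proof}

\appendix
\section{Proofs of Lemma \ref{lem:models} and Proposition \ref{prop:complete}}

\subsection{Reduced models}

\begin{proof}[Proof of Lemma \ref{lem:models}]
Let $q\geq2$ be the least positive degree with $\rH^q(A)\neq0$. First pass to the quasi-isomorphic subalgebra spanned by $1$, by cocycles representing a basis of $\rH^q(A)$, by a complement of the coboundaries in $A^{q+1}$, and by $A^{>q+1}$.

Choose $\varepsilon\colon A^n\to\K$ which vanishes on coboundaries and is non-zero on $\rH^n(A)$. Divide by the acyclic ideal $\ker\varepsilon\oplus A^{>n}$.

If $A$ is commutative and $q<n$, consider the elements of $A^{n-q}$ which annihilate $A^q$. By Poincar\'e duality, the cocycles among them are exactly the coboundaries. Let $S$ be a complement of the coboundaries in this space. Then $S$ is a complement of the cocycles in $A^{n-q}$, and
$$S\oplus\bigoplus_{n-q<i<n}A^i$$
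is an acyclic dg ideal. Divide by it.

It remains to make $A$ finite dimensional. Its finitely generated subalgebras are finite dimensional. Start with the one generated by cocycles representing a basis of $\rH^*(A)$. For $i=3,\dotsc,n$ in turn, adjoin elements of degree $i-1$ whose differentials represent a basis of the kernel of the map to $\rH^i(A)$. This kills that kernel. Since $A^1=0$, it creates no new cohomology in degrees at most $i$.
\end{proof}

\subsection{Complete resolutions}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
We begin with existence. The module $\K$ generates $\DD^b(A)$, and $\RHom_A(\K,A)\simeq\K[-n]$ on both sides. So $\RHom_A(-,A)$ is a duality between the bounded derived categories of left and right modules.

Take minimal semifree resolutions $P\to X$ and $Q\to\RHom_A(X,A)$. Then $P$ is a minimal complex which is bounded below, $Q^*=\Hom_A(Q,A)$ is a minimal complex which is bounded above, and there is a quasi-isomorphism $P\to Q^*$. Its fiber $T$ is acyclic and is free as a graded module. For $j\ll0$, the quotient of $T$ by the submodule generated in degrees below $j$ is an extension of $P$ by a perfect module.

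The differential of $\K\otimes_AT$ has finite rank. Splitting off finitely many contractible summands of the form $Av\oplus A\,dv$ therefore makes $T$ minimal, and gives a complete resolution of $X$.

Now let $T$ be any complete resolution of $X$. For $N\in\DD^b(A)$ put
$$\Phi^i(N)=\varinjlim_{j\to-\infty}\Hom_{\DD(A)}(T_{\geq j},N[i]).$$
If $N$ is finite dimensional, then all maps $T\to N$ of a given degree vanish on $T_{<j}$ for $j\ll0$. So $\Phi^i(N)=\rH^i\Hom_A(T,N)$.

Since $\Hom_A(T,A^\vee)=T^\vee$ is acyclic, $\Phi$ vanishes on $A$, and hence on $\Perf(A)$. Two consequences follow. A morphism $T_{\geq j}\to N$ which factors through a perfect module vanishes on some $T_{\geq j'}$. And if $Z\to T_{\geq j}$ has perfect cone, then some projection $T_{\geq j'}\to T_{\geq j}$ factors through $Z$. These say that the natural map $\Phi^i(N)\to\Hom_{\sg}(X,N[i])$ is injective and surjective.

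For the second isomorphism, write
$$\Hom_A(T,T_{<0})=\varprojlim_{j\to-\infty}\Hom_A(T,T_{<0}/T_{<j}),\qquad\Hom_A(T,T_{\geq0})=\varprojlim_{m\to\infty}\Hom_A(T,\operatorname{tr}_mT_{\geq0}).$$
Both towers have surjective transition maps. The terms of the first are acyclic, because $T_{<0}/T_{<j}$ is finite dimensional and perfect. In the second, the transition maps are quasi-isomorphisms for $m\geq n-2$, by \eqref{eq:window}. Hence
$$\End_A(T)\simeq\Hom_A(T,T_{\geq0})\simeq\Hom_A(T,\operatorname{tr}_{n-2}T_{\geq0}),$$
and the first isomorphism identifies the cohomology of the last complex with $\Hom_{\sg}(X,X[*])$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \textit{Ann. Inst. Fourier} 59 (2009), 2525--2590.

\bibitem{ADS} M. Auslander, S. Ding and \O. Solberg, Liftings and weak liftings of modules, \textit{J. Algebra} 156 (1993), 273--317.

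\bibitem{BJK} H. Bae, W. Jeong and J. Kim, Cluster categories from Fukaya categories, arXiv:2209.09442.

\bibitem{Buc} R.-O. Buchweitz, Maximal Cohen-Macaulay modules and Tate-cohomology over Gorenstein rings, manuscript (1986).

\bibitem{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, Lie, associative and commutative quasi-isomorphism, \textit{Acta Math.} 233 (2024).

\bibitem{Cor} O. Cornea, There is just one rational cone-length, \textit{Trans. Amer. Math. Soc.} 344 (1994), 835--848.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real homotopy theory of K\"ahler manifolds, \textit{Invent. Math.} 29 (1975), 245--274.

\bibitem{Eis} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \textit{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \textit{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer (2001).

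\bibitem{Fra} M. Franz, Dga models for moment-angle complexes, arXiv:2006.01571.

\bibitem{FSS} K. Fukaya, P. Seidel and I. Smith, Exact Lagrangian submanifolds in simply-connected cotangent bundles, \textit{Invent. Math.} 172 (2008), 1--27.

\bibitem{GGV} S. Ganatra, Y. Gao and S. Venkatesh, Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity, arXiv:2212.14863.

\bibitem{Gie} D. Gieseker, Flat vector bundles and the fundamental group in non-zero characteristics, \textit{Ann. Scuola Norm. Sup. Pisa} (4) 2 (1975), 1--31.

\bibitem{Guo} L. Guo, Cluster tilting objects in generalized higher cluster categories, \textit{J. Pure Appl. Algebra} 215 (2011), 2055--2071.

\bibitem{Han} N. Hanihara, Cluster categories of formal DG algebras and singularity categories, arXiv:2003.07858.

\bibitem{HaIy} N. Hanihara and O. Iyama, Silting correspondences and Calabi-Yau dg algebras, arXiv:2508.12836.

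\bibitem{HuKe} Z. Hua and B. Keller, Cluster categories and rational curves, \textit{Geom. Topol.} 28 (2024).

\bibitem{Kel} B. Keller, Singular Hochschild cohomology via the singularity category, \textit{C. R. Math. Acad. Sci. Paris} 356 (2018), 1106--1111.

\bibitem{LaSt} P. Lambrechts and D. Stanley, Poincar\'e duality and commutative differential graded algebras, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 41 (2008), 495--509.

\bibitem{Lof} C. L\"ofwall, On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra, in \textit{Algebra, algebraic topology and their interactions}, Lecture Notes in Math. 1183, Springer (1986), 291--338.

\bibitem{NaSa} S. Nasseh and S. Sather-Wagstaff, Liftings and quasi-liftings of DG modules, \textit{J. Algebra} 373 (2013), 162--182.

\bibitem{PoPo} A. Polishchuk and L. Positselski, \textit{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc. (2005).

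\bibitem{RiWa0} M. Rivera and Z. Wang, Singular Hochschild cohomology and algebraic string operations, \textit{J. Noncommut. Geom.} 13 (2019), 297--361.

\bibitem{RiWa} M. Rivera and Z. Wang, Invariance of the Goresky-Hingston algebra on reduced Hochschild homology, \textit{Proc. Lond. Math. Soc.} 125 (2022).

\bibitem{Sha} J. Shamash, The Poincar\'e series of a local ring, \textit{J. Algebra} 12 (1969), 453--470.

\bibitem{Tak} F. Takens, The Lusternik-Schnirelman categories of a product space, \textit{Compositio Math.} 22 (1970), 175--180.

\end{thebibliography}

\end{document}
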